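\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sd}{\mathsf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Weyl law for double phase eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimax eigenvalues of the double phase Rayleigh quotient grow exactly like $m^{1/n}$, for every topological index. For the cohomological index we prove an asymptotic Weyl law, with a minimax formula for the constant. The domain is any bounded open set and the range of exponents is optimal, endpoints included. We also prove the Weyl law for the genus eigenvalues of the $p$-Laplacian, conjectured by Friedlander.
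\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^n$ be a nonempty bounded open set. By Weyl's law \cite{W}, the number of Dirichlet eigenvalues of $-\Delta$ below $\lambda$ is asymptotic to a dimensional constant times $|\Omega|\lambda^{n/2}$. For nonlinear operators, sequences of eigenvalues are produced by minimax over symmetric sets, and one may ask whether they obey a similar law. The size of a symmetric set is measured by a topological index, usually the Krasnosel'ski\u{\i} genus $\gamma$ or the $\Z_2$-cohomological index $g$ of Fadell and Rabinowitz \cite{FR}.

\subsubsection{$p$-Laplacian}
Garc\'ia Azorero and Peral \cite{GP} and Friedlander \cite{F} proved that the minimax eigenvalues $\lambda_p^m$ of $-\Delta_p$ have order $m^{p/n}$, and Friedlander conjectured an asymptotic law. Mazurowski \cite{M} proved such a law for the cohomological index, following ideas of Gromov \cite{Gr} and of Liokumovich, Marques and Neves \cite{LMN}. Bobkov \cite{Bo} recently treated the cogenus. Both proofs use the superadditivity of the counting function with respect to the domain. This property is not known for the genus, and the original conjecture is recorded as open in \cite[Section 3]{Bo}.

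\subsubsection{$p(x)$-Laplacian}
For variable exponents the Rayleigh quotient is a ratio of Luxemburg norms. Perera and Squassina \cite{PS} bounded the counting function by comparing these norms with two Lebesgue norms. The resulting upper and lower bounds have different orders when the exponent is not constant.

\subsubsection{Double phases}
Let $1<p<q<\infty$, let $a:\Omega\to[0,\infty)$ be bounded and measurable, and put
$$
\cH(x,t):=t^p+a(x)t^q,\qquad \varrho(u):=\int_\Omega\cH(x,|u|)\,dx,\qquad
\|u\|_\cH:=\inf\{r>0:\varrho(u/r)\le1\}.
$$
Let $W^{1,\cH}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ for the norm $\|u\|_\cH+\|\nabla u\|_\cH$, and let $\mathcal M$ be the set of its elements with $\|u\|_\cH=1$. Given an index $i$, Colasuonno and Squassina \cite{CS} introduced the variational eigenvalues
$$
\lambda^m_\cH:=\inf\Big\{\max_{u\in K}\|\nabla u\|_\cH:\ K\subset\mathcal M\text{ compact and symmetric},\ i(K)\ge m\Big\}.
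$$
We write $N_i(\lambda):=\sharp\{m:\lambda_\cH^m<\lambda\}$. Their Weyl-type law \cite[Theorem 1.4]{CS} states that, for $i\in\{\gamma,g\}$ and large $m$,
\begin{equation}\label{old}
D_1m^{(1-\sigma)/n}\le\lambda_\cH^m\le D_2m^{(1+\sigma)/n},\qquad \sigma:=n\Big(\frac1p-\frac1q\Big).
\end{equation}
It assumes that $q<n$, that $q/p<1+1/n$, that $a$ and $\partial\Omega$ are Lipschitz and that $\Omega$ is quasi-convex. The underlying Poincar\'e inequality was later obtained for bounded $a$ and $q<p^*:=np/(n-p)$, see \cite{CGHW}, but we know of no improvement of \eqref{old}.

\subsection{Main results}
We assume that, for some $\alpha\ge0$ and $L\ge1$,
\begin{equation}\label{Ha}
a(x)\le L\big(a(y)+|x-y|^\alpha\big)\quad\text{for all }x,y\in\Omega .
\end{equation}
This class of weights was introduced in \cite{BCDM}. It contains the nonnegative $C^{0,\alpha}$ functions if $0<\alpha\le1$, and for $\alpha=0$ it consists of all bounded weights. Our condition on the exponents is
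\begin{equation}\label{Hb}
\beta:=n+\alpha+q-\frac{nq}{p}\ge0\qquad\text{and}\qquad\alpha+\beta>0 .
\end{equation}
If $p\ge n$, it always holds. If $p<n$, it reads $q\le p(n+\alpha)/(n-p)$, with strict inequality when $\alpha=0$. No regularity of $\partial\Omega$ is required.

For $\beta>0$ the embedding $W_0^{1,\cH}(\Omega)\hookrightarrow L^\cH(\Omega)$ is compact (Proposition \ref{rough}), so the $\lambda^m_\cH$ are eigenvalues by the argument of \cite[Section 4]{CS}. For $\beta=0$ we regard them only as minimax values.

\begin{theorem}[Growth rate]\label{T1}
Assume \eqref{Ha} and \eqref{Hb}. There are $c_n,C_n>0$, depending only on $n$, such that for every index $i$
$$
c_n|\Omega|\le\liminf_{\lambda\to\infty}\frac{N_i(\lambda)}{\lambda^n}\le\limsup_{\lambda\to\infty}\frac{N_i(\lambda)}{\lambda^n}\le C_n|\Omega| .
$$
\end{theorem}

\noindent
Thus \eqref{old} holds with $0$ in place of $\sigma$. To state the exact asymptotics we need a cell problem. For $\ell\in\N$ let $X_\ell$ be the space of compactly supported $C^1$ functions on $Y_\ell:=(0,\ell)^n$, with the $C^1$ norm. For $b\ge0$ and $v\in X_\ell$ put
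$$
E_b(v):=\int_{Y_\ell}\big(|\nabla v|^p+b|\nabla v|^q\big)dy,\qquad M_b(v):=\int_{Y_\ell}\big(|v|^p+b|v|^q\big)dy .
$$
Let $\tau v:=-v$. We call \emph{Smith cycle} a finite sum $z=z_0+z_1+\cdots$, where $z_j$ is a singular $j$-chain with $\Z_2$ coefficients, $z_0$ consists of an odd number of points, and $\partial z_{j+1}=z_j+\tau z_j$ for all $j\ge0$. The simplest example is the point $[0]$. Let $|z_j|$ be the union of the images of the simplices of $z_j$. For $\xi=(s,t)\in[0,\infty)^2$ define
\begin{align*}
\psi_z(\xi,b)&:=\min\big\{j-sE_b(v)+tM_b(v):\ j\ge0,\ v\in|z_j|\big\},\\
\Upsilon(\xi,b)&:=\sup\big\{\ell^{-n}\psi_z(\xi,b):\ \ell\in\N,\ z\text{ a Smith cycle in }X_\ell\big\}\in[0,\infty].
\end{align*}
The function $\Upsilon$ is lower semicontinuous and is determined by $n,p,q$. It plays the role of a Morse index per unit volume for the functional $sE_b-tM_b$.

\begin{theorem}[Weyl law]\label{T2}
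Assume \eqref{Ha} and \eqref{Hb}, and let
\begin{equation}\label{const}
\mathcal C_\cH:=\sup_\Gamma\ \inf_{\xi=(s,t)\in\Gamma}\Big(s-t+\int_\Omega\Upsilon(\xi,a(x))\,dx\Big),
\end{equation}
where $\Gamma$ runs over the paths in $[0,\infty)^2$ from $\{t=0\}$ to $\{s=0\}$. Then $0<\mathcal C_\cH<\infty$ and, for the cohomological index,
$$
\lim_{\lambda\to\infty}\frac{N_g(\lambda)}{\lambda^n}=\mathcal C_\cH,\qquad\text{that is,}\qquad\lim_{m\to\infty}\frac{\lambda^m_\cH}{m^{1/n}}=\mathcal C_\cH^{-1/n}.
$$
\end{theorem}

\noindent
In particular, the limit depends on $\Omega$ and $a$ only through $|\Omega|$ and the distribution function of $a$. The bracketing arguments of \cite{F,M,Bo} do not apply directly. They use that the Rayleigh quotient of a sum of disjointly supported functions lies between the quotients of the summands, which comes from the homogeneity of $t^p$. We instead attach multipliers $s,t$ to the two modulars, which makes the problem additive, and we recover the index by moving $(s,t)$ along paths.

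\begin{theorem}[Optimality]\label{T3}
Let $\Omega$, $1<p<q$ and $\alpha\ge0$ be given, and suppose that \eqref{Hb} fails.
\begin{itemize}
\item[$(i)$] If $\beta<0$, there is a weight satisfying \eqref{Ha}, of class $C^{0,\alpha}$ if $0<\alpha\le1$, such that $\lambda_\cH^m=0$ for every $m$ and every index.
\item[$(ii)$] If $\alpha=\beta=0$, that is $q=p^*$, then $\lambda^m_\cH$ has order $m^{1/n}$ for every bounded weight. However, for some bounded weight, $\lambda^{-n}N_i(\lambda)$ has no limit for any index $i$.
\end{itemize}
\end{theorem}

\noindent
Hence \eqref{Hb} is necessary and sufficient for the Weyl law to hold throughout the class \eqref{Ha}. Our last result concerns the case $a\equiv0$, in which $\lambda_p^m=(\lambda^m_\cH)^p$.

\begin{theorem}[Friedlander's conjecture]\label{T4}
For $1<p<\infty$ there is $c(n,p)\in(0,\infty)$ such that, on every bounded open set $\Omega$, the genus eigenvalues of the Dirichlet $p$-Laplacian satisfy
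$$
\lim_{\lambda\to\infty}\lambda^{-n/p}\,\sharp\{m:\lambda^m_p<\lambda\}=c(n,p)|\Omega| .
$$
\end{theorem}

\noindent
Two questions are left open. For the genus and $a\not\equiv0$ we obtain the sharp order, but not the existence of the limit. Also, we do not compute the constants, whose explicit value is unknown even for the $p$-Laplacian when $p\ne2$ and $n\ge2$.

\subsection{Plan of the paper}
Section \ref{S2} recalls the properties of indices and proves a Poincar\'e inequality which holds after imposing few odd constraints. Section \ref{S3} reduces the problem to many independent finite-dimensional cells, and deduces Theorems \ref{T1} and \ref{T4}. Section \ref{S4} develops the algebra of Smith cycles, which is used in Section \ref{S5} to prove Theorem \ref{T2}. The examples of Theorem \ref{T3} are built in Section \ref{S6}.

\section{Preliminary results}\label{S2}

We extend $a$ and the elements of $W_0^{1,\cH}(\Omega)$ by zero outside $\Omega$, and we write $f_R$ for the mean of $f$ over $R$. We use freely that $\varrho(f)$ lies between $\|f\|_\cH^p$ and $\|f\|_\cH^q$, and that
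\begin{equation}\label{norms}
\max\{\|f\|_p,\|a^{1/q}f\|_q\}\le\|f\|_\cH\le\|f\|_p+\|a^{1/q}f\|_q .
\end{equation}

\subsection{Topological indices}
An \emph{index} assigns an integer $i(K)\ge0$ to each compact symmetric set $K\not\ni0$ in a normed space. We require that $i(\emptyset)=0$, that $i(\mathbb S^{k-1})=k$, and that $i(K)\le i(K')$ whenever there is an odd continuous map $K\to K'$. All indices admitted in \cite{CS} have these properties. Radial projection onto $\mathcal M$ shows that
$$
N_i(\lambda)=\sup\big\{i(K):\ K\subset W_0^{1,\cH}(\Omega)\text{ compact and symmetric},\ \|\nabla u\|_\cH<\lambda\|u\|_\cH\text{ on }K\big\}.
$$

The genus $\gamma(K)$ is the least $k$ for which there is an odd continuous map $K\to\mathbb S^{k-1}$. Hence $i\le\gamma$ for every index. The cohomological index $g(K)$ is the least $k$ with $\omega^k=0$, where $\omega\in H^1(K/\tau;\Z_2)$ is the class of the double cover in Alexander--Spanier cohomology. Both $\gamma$ and $g$ are subadditive under finite unions. Both are also continuous: a closed symmetric subset of $K$ has a closed symmetric neighborhood in $K$ with the same index. See \cite{FR,PAO,Ra}.

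\begin{lemma}\label{sparse}
Let $i\in\{\gamma,g\}$ and let $F_1,\dots,F_r:K\to\R$ be odd and continuous. Suppose that at each point at most $k$ of them are nonzero. Then their common zero set $K_0$ satisfies $i(K_0)\ge i(K)-k$.
\end{lemma}

\begin{proof}
Any $k$ of the vectors $(1,\nu,\dots,\nu^{k-1})$, $\nu\in\N$, are linearly independent. So the odd map $F:=\sum_\nu F_\nu\cdot(1,\nu,\dots,\nu^{k-1})$ vanishes exactly on $K_0$. Let $K_1$ be a closed symmetric neighborhood of $K_0$ with the same index. Then $F/|F|$ maps the closure of $K\setminus K_1$ to $\mathbb S^{k-1}$, and subadditivity gives the claim.
\end{proof}

\subsection{A Poincar\'e inequality with thresholds}
Fix $h,\delta\in(0,1]$ and $T>0$. For $j\ge0$ put $\delta_j:=2^{-j}\delta$, and let $\cD_j$ be the family of cubes of the grid $\delta_jh\Z^n$. Call $R\in\cD_0$ \emph{inner} if $|R\cap\Omega|>|R|/2$, and set
$$
Pu:=\sum_{R\text{ inner}}u_R\mathbf 1_R .
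$$
For $R\in\cD_j$ with $j\ge1$, let $\hat R\in\cD_{j-1}$ be its parent and let $\Delta_Ru:=u_R-u_{\hat R}$. For $R\in\cD_0$ let $\hat R:=R$, and let $\Delta_Ru:=0$ if $R$ is inner and $\Delta_Ru:=u_R$ otherwise. By Lebesgue's differentiation theorem,
\begin{equation}\label{tele}
u-Pu=\sum_R(\Delta_Ru)\mathbf 1_R\quad\text{a.e.}
\end{equation}
We consider the odd continuous functionals
$$
F_R(u):=\big(|\Delta_Ru|-T\delta_j^{1-n/p}\big)_+\,\Delta_Ru,\qquad R\in\cD_j .
$$
The next lemma combines adaptive approximation in the spirit of Birman and Solomyak \cite{BS} with Hedberg's maximal function argument \cite{He}.

\begin{lemma}\label{thr}
Assume \eqref{Ha} and $\beta\ge0$. There is $C=C(n,p,q,\alpha,L)$ such that, for every $u\in W_0^{1,\cH}(\Omega)$:
\begin{itemize}
\item[$(i)$] at most $CT^{-p}h^{-n}\varrho(h\nabla u)$ of the numbers $F_R(u)$ are nonzero;
\item[$(ii)$] if all of them vanish, then $\varrho(u-Pu)\le C\big(\delta^p+h^\alpha\delta^\beta T^{q-p}\big)\varrho(h\nabla u)$;
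\item[$(iii)$] $F_R(u)=0$ whenever $C\|h\nabla u\|_{L^p(\hat R)}\le Th^{n/p}$.
\end{itemize}
On a compact subset of $W_0^{1,\cH}(\Omega)$, all but finitely many $F_R$ vanish identically.
\end{lemma}

\begin{proof}
Put $f:=h|\nabla u|$. The $L^1$ Poincar\'e inequality on $\hat R$ gives
\begin{equation}\label{diff}
|\Delta_Ru|\le C\delta_jf_{\hat R},\qquad R\in\cD_j .
\end{equation}
For $j=0$ we use here that $u$ vanishes on at least half of any cube which is not inner. H\"older's inequality now yields $(iii)$. The last assertion follows from $(iii)$, because $\Omega$ is bounded and the functions $|\nabla u|^p$ are equi-integrable when $u$ ranges over a compact set.

Let $G(x):=\sup_{R\ni x}f_R$ and $G_a(x):=\sup_{R\ni x}(a^{1/q}f)_R$, where $R\in\bigcup_j\cD_j$. By the dyadic maximal theorem,
\begin{equation}\label{max}
\int_{\R^n}(G^p+G_a^q)\,dx\le C\varrho(f).
\end{equation}
If $R\in\cD_j$ and $F_R(u)\ne0$, then \eqref{diff} gives $\delta_j^{-n}\le(CG/T)^p$ on $R$. Summing a geometric series at each point, we find
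$$
\sharp\{R:F_R(u)\neq0\}=\int_{\R^n}\sum_{F_R(u)\ne0}\frac{\mathbf 1_R}{|R|}\,dx\le2h^{-n}\int_{\R^n}\Big(\frac{CG}T\Big)^pdx,
$$
which proves $(i)$.

Suppose now that all $F_R(u)$ vanish. By \eqref{tele} and \eqref{diff}, $|u-Pu|\le C\delta G$. If $R\in\cD_j$ and $x\in R\cap\Omega$, then \eqref{Ha} gives
$$
a(x)^{1/q}\le C\inf_{\hat R\cap\Omega}a^{1/q}+C(\delta_jh)^{\alpha/q}.
$$
Since $f=0$ outside $\Omega$, we obtain a.e.\ in $\Omega$
$$
a^{1/q}|u-Pu|\le C\delta G_a+Ch^{\alpha/q}\sum_{j\ge0}\delta_j^{\alpha/q}\min\big\{\delta_jG,\,T\delta_j^{1-n/p}\big\}.
$$
With $\theta:=p/q$ and $r_j:=\delta_j^{n/p}G/T$, the $j$-th term of the sum equals
$$
\delta_j^{\beta/q}\,G^\theta\,T^{1-\theta}\min\{r_j^{1-\theta},r_j^{-\theta}\}.
$$
The sequence $(r_j)$ is geometric with ratio $2^{-n/p}$, so these minima have sum at most $C$. As $\beta\ge0$, it follows that
$$
a|u-Pu|^q\le C\delta^qG_a^q+Ch^\alpha\delta^\beta T^{q-p}G^p .
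$$
Together with \eqref{max}, this proves $(ii)$.
\end{proof}

\begin{proposition}\label{rough}
Assume \eqref{Ha} and $\beta\ge0$. Then $N_\gamma(\lambda)\le C\lambda^n$ for $\lambda\ge1$, and $\|u\|_\cH\le C\|\nabla u\|_\cH$ on $W_0^{1,\cH}(\Omega)$. If $\beta>0$, the embedding $W_0^{1,\cH}(\Omega)\hookrightarrow L^\cH(\Omega)$ is compact.
\end{proposition}

\begin{proof}
Take $h=1/\lambda$, and fix $\delta$ and $T$ so small that the factor in Lemma \ref{thr}$(ii)$ is at most $1$ for all $h\le1$. Let $K\subset\mathcal M$ be compact and symmetric, with $\varrho(h\nabla u)<1$ on $K$. The functionals $F_R$ and the means over the inner cubes have no common zero on $K$. There are at most $2|\Omega|(\delta h)^{-n}$ inner cubes, so Lemmas \ref{sparse} and \ref{thr}$(i)$ give $\gamma(K)\le Ch^{-n}$.

Next take $h=1$ and $T=C$. By $(iii)$ and $(ii)$ of Lemma \ref{thr}, $\varrho(u-Pu)\le C(\delta^p+\delta^\beta)$ whenever $\|\nabla u\|_\cH\le1$. Since $P$ has finite rank and $\|Pu\|_\infty\le C_\delta\|\nabla u\|_p$, the other two claims follow.
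\end{proof}

\section{Reduction to cells}\label{S3}

Given $\ell\in\N$ and $h>0$, let $\cQ_h$ be the family of the cubes $Q=x_Q+hY_\ell$, $x_Q\in\ell h\Z^n$, which are contained in $\Omega$. As $h\to0$ we have $(\ell h)^n\sharp\cQ_h\to|\Omega|$ and $\sum_Q\int_Q|a-a_Q|\,dx\to0$. Hence
\begin{equation}\label{riem}
h^n\sum_{Q\in\cQ_h}\psi(a_Q)\to\ell^{-n}\int_\Omega\psi(a(x))\,dx\quad\text{for every continuous }\psi .
\end{equation}
For $\bv=(v_Q)\in X_\ell^{\cQ_h}$ put
$$
J_h\bv:=\sum_Qv_Q\Big(\frac{\cdot-x_Q}h\Big),\qquad\sE_h(\bv):=h^n\sum_QE_{a_Q}(v_Q),\qquad\sM_h(\bv):=h^n\sum_QM_{a_Q}(v_Q).
$$
If all $v_Q$ lie in a fixed bounded subset of $X_\ell$, then, uniformly as $h\to0$,
\begin{equation}\label{freeze}
\varrho(h\nabla J_h\bv)=\sE_h(\bv)+o(1),\qquad\varrho(J_h\bv)=\sM_h(\bv)+o(1).
\end{equation}

\begin{proposition}\label{red}
Assume \eqref{Ha} and \eqref{Hb}. Let $i\in\{\gamma,g\}$, $\eps\in(0,1)$ and $\eta:=\eps^2/4$. There are $\ell\in\N$ and a bounded subset $\B$ of a finite-dimensional subspace of $X_\ell$ with the following property. For every small $h$ there is a compact symmetric set $S\subset\B^{\cQ_h}$ such that
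$$
\sE_h\le1-2\eta\ \text{ and }\ \sM_h\ge1+2\eta\ \text{ on }S,\qquad i(S)\ge N_i\Big(\frac{1-\eps}h\Big)-\eps h^{-n}.
$$
\end{proposition}

\begin{proof}
The number $N_i((1-\eps)/h)$ is finite by Proposition \ref{rough}. Take a subset of $\mathcal M$ which realizes it and multiply this set by $1+\eps$. We obtain a compact symmetric set $K$ with $i(K)=N_i((1-\eps)/h)$ and
$$
\|u\|_\cH=1+\eps,\qquad\varrho(h\nabla u)\le1-4\eta\qquad\text{on }K .
$$
We use parameters $T,B>0$ and integers $1/\delta\ge\sqrt n$ and $\ell\ge5$. The constants $C$ below depend neither on these nor on $h$. The symbol $o(1)$ refers to $h\to0$ with the parameters fixed, and is uniform in $u$.

\smallskip\noindent\underline{\it Step 1: constraints.}
For $Q\in\cQ_h$, call $x_Q+h[2,\ell-2]^n$ the \emph{core} of $Q$, and put $e_Q(u):=(|u|^p+|h\nabla u|^p)_Q$. Let $K_0\subset K$ be the common zero set of the following odd functionals:
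\begin{itemize}
\item[(a)] all the $F_R$;
\item[(b)] $u_R$, for the inner cubes $R\in\cD_0$ which are not contained in a core;
\item[(c)] $(e_Q(u)-B)_+u_R$, for $Q\in\cQ_h$ and $R\in\cD_0$ with $R\subset\overline Q$.
\end{itemize}
The part of $\Omega$ outside the cores has measure at most $4n|\Omega|/\ell+o(1)$, and it occupies more than half of each cube in (b). The cubes $Q$ with $e_Q(u)>B$ have total measure at most $(2^q+1)/B$. So Lemmas \ref{sparse} and \ref{thr} give
\begin{equation}\label{loss}
i(K_0)\ge i(K)-Ch^{-n}\big(T^{-p}+\delta^{-n}(\ell^{-1}+B^{-1})+o(1)\big).
\end{equation}

\smallskip\noindent\underline{\it Step 2: smoothing and cutting off.}
Take $\chi\in C_0^\infty((1,\ell-1)^n)$ with $0\le\chi\le1$, $\chi=1$ on $[2,\ell-2]^n$ and $|\nabla\chi|\le C$. Take a continuous $\vartheta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,B]$ and $0$ on $[B+1,\infty)$. Let $\mathcal A$ be the operator of averaging over balls of radius $r:=\sqrt n\,\delta h\le h$. For $u\in K_0$ define
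$$
\zeta:=\sum_Q\vartheta(e_Q(u))\,\chi\Big(\frac{\cdot-x_Q}h\Big),\qquad\tilde u:=\zeta\,\mathcal Au,\qquad f:=h|\nabla u|,\qquad\tilde f:=\mathbf 1_{\operatorname{supp}\zeta}\,\mathcal Af .
$$
By (b) and (c), $Pu$ is supported in the cores of the cubes with $e_Q(u)\le B$. Hence $Pu=\zeta Pu$ and $Pu\,\nabla\zeta=0$ a.e.

If $x\in\operatorname{supp}\zeta$, the ball of center $x$ and radius $r$ lies in a cube $Q$ with $e_Q(u)\le B+1$. Therefore $\tilde f$ is bounded independently of $h$ and $u$. This ball also contains the cube of $\cD_0$ to which $x$ belongs, and that cube is inner. So the Poincar\'e inequality on the ball gives $|\mathcal Au-Pu|\le C\delta\tilde f$ on $\operatorname{supp}\zeta$. Consequently
\begin{equation}\label{point}
|\tilde u-Pu|\le C\delta\tilde f,\qquad h|\nabla\tilde u|\le\tilde f+h|\nabla\zeta|\,|\mathcal Au-Pu|\le(1+C\delta)\tilde f .
\end{equation}

We claim that $\varrho(\tilde f)\le\varrho(f)+o(1)$. Clearly $\|\tilde f\|_p\le\|f\|_p\le1$. Put $w:=a^{1/q}$, and let $D(x)$ be the mean of $|w(x)-w(x+y)|f(x+y)$ over $|y|<r$. Then
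$$
w\,\mathcal Af\le\mathcal A(wf)+D,\qquad\|D\|_1\le\sup_{|y|\le r}\|w(\cdot+y)-w\|_{p/(p-1)}=o(1).
$$
Let $\Lambda$ be a bound for $w\tilde f$, independent of $h$ and $u$. Then $w\tilde f\le\mathcal A(wf)+\min\{D,\Lambda\}$. Thus $\|w\tilde f\|_q\le\|wf\|_q+o(1)$, which proves the claim.

From the claim, \eqref{point} and Lemma \ref{thr}$(ii)$ we get, for small $h$,
\begin{equation}\label{tilde}
\varrho(h\nabla\tilde u)\le(1+C\delta)^q(1-4\eta)+o(1),\qquad\varrho(u-\tilde u)\le C\big(\delta^p+h^\alpha\delta^\beta T^{q-p}\big).
\end{equation}

\smallskip\noindent\underline{\it Step 3: conclusion.}
Choose first $T$ large, then $\delta$ small, and then $\ell$ and $B$ large. The term $h^\alpha\delta^\beta T^{q-p}$ is made small by $\delta$ if $\beta>0$, and by $h$ if $\alpha>0$. So we can arrange, by \eqref{loss} and \eqref{tilde}, that for all small $h$
$$
i(K_0)\ge i(K)-\eps h^{-n},\qquad\varrho(h\nabla\tilde u)\le1-3\eta\ \text{ and }\ \varrho(\tilde u)\ge1+3\eta\ \text{ on }K_0 .
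$$
Write $\tilde u=J_h(\tilde v_Q)$. Each $\tilde v_Q\in X_\ell$ is an odd continuous function of $u$. It is the product of $\chi$ and of the average, over balls of radius $\sqrt n\,\delta$, of a function $U$ with $\int_{Y_\ell}(|U|^p+|\nabla U|^p)\,dy\le(B+1)\ell^n$. By the Arzel\`a--Ascoli theorem, the set $\mathcal V$ of all such products is totally bounded in $X_\ell$. It is symmetric and independent of $h$.

Given $\eps'>0$, a partition of unity yields a continuous map $\pi_0$ from $\mathcal V$ to the convex hull of a finite set, with $\|\pi_0(v)-v\|_{C^1}\le\eps'$. The odd map $\pi(v):=(\pi_0(v)-\pi_0(-v))/2$ obeys the same bound. Put
$$
\B:=\pi(\mathcal V),\qquad S:=\big\{(\pi(\tilde v_Q))_Q:\ u\in K_0\big\}.
$$
By \eqref{freeze}, the required bounds on $\sE_h$ and $\sM_h$ hold if $\eps'$ and then $h$ are small. In particular $0\notin S$, and $i(S)\ge i(K_0)$.
\end{proof}

\noindent
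$\bullet$ {\it Proof of Theorem \ref{T1}.}
There is an integer $k=k(n)$ such that $\|v-v_R\|_{L^r(R)}\le\|\nabla v\|_{L^r(R)}$ for all $r\ge1$ and all cubes $R$ of side $1/k$, see \cite[(7.45)]{GT}. Divide $Y_\ell$ into $(k\ell)^n$ such cubes. If every $v_Q$ has mean zero on each of them, then $\sM_h(\bv)\le\sE_h(\bv)$. These means therefore have no common zero on the set $S$ of Proposition \ref{red}, and
$$
\gamma(S)\le(k\ell)^n\sharp\cQ_h\le k^n|\Omega|h^{-n}.
$$
Since $\eps$ is arbitrary and $i\le\gamma$, the upper bound follows.

The proof of the lower bound uses only that $a$ is bounded. Fix $\phi_0\in X_1\setminus\{0\}$ and an integer $\ell\ge2\|\nabla\phi_0\|_\infty/\|\phi_0\|_1$, and put $\phi:=\phi_0(\cdot/\ell)$. Then $E_b(c\phi)\le\frac12M_b(c\phi)$ for all $c\in\R$ and $b\ge0$.

Let $m:=\lceil\sharp\cQ_h/2\rceil$ and choose distinct real numbers $t_Q$, $Q\in\cQ_h$. A nonzero polynomial $\Pi$ of degree less than $m$ is nonzero at no fewer than half of the $t_Q$. By compactness, on a sufficiently large sphere in this $m$-dimensional space of polynomials, $|\Pi(t_Q)|\ge1$ for at least half of the $Q$. Let $c_Q$ be the truncation of $\Pi(t_Q)$ to $[-1,1]$. Then $J_h(c_Q\phi)$ is an odd continuous function of $\Pi$, and its $L^p$ norm has a positive lower bound independent of small $h$.

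Hence \eqref{freeze} applies to its normalization $u\in\mathcal M$, and gives $\varrho(h\nabla u)\le\frac12+o(1)<1$. It follows that $N_i(1/h)\ge m$ for small $h$. This is the lower bound, with $c_n=1/(2\ell^n)$.
\hfill$\Box$

\medskip
The next proof uses the subadditivity argument which is applied to the Neumann problem in \cite{F,Gr,M}. Proposition \ref{red} makes it available for the Dirichlet problem.

\medskip\noindent
$\bullet$ {\it Proof of Theorem \ref{T4}.}
Let $a\equiv0$. Then \eqref{Ha} and \eqref{Hb} hold for any $q>p$ and large $\alpha$. Let $\Omega'$ be a second nonempty bounded open set, and denote by $N'_\gamma$ and $\cQ'_h$ the corresponding objects. Fix $\eps$ and take $\ell$ and $S$ from Proposition \ref{red}. Let $\mu$ be so large that $r:=\sharp\cQ'_{1/\mu}\ge1$, and split $\cQ_h$ into $\lceil\sharp\cQ_h/r\rceil$ batches of at most $r$ cubes.

For a batch $I$, let $S_I$ be the set of $\bv\in S$ at which $\sum_{Q\in I}(M_0-E_0)(v_Q)$ is maximal among all batches. These compact symmetric sets cover $S$. The sum is positive on $S_I$, because $\sM_h>\sE_h$ on $S$. Rescale the functions $v_Q$, $Q\in I$, and place them in distinct cubes of $\cQ'_{1/\mu}$. This defines an odd continuous map from $S_I$ to
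$$
\{u\in W_0^{1,p}(\Omega'):\|\nabla u\|_p<\mu\|u\|_p\},
$$
so that $\gamma(S_I)\le N_\gamma'(\mu)$. By subadditivity,
$$
N_\gamma\Big(\frac{1-\eps}h\Big)\le\eps h^{-n}+\Big(1+\frac{|\Omega|}{r\ell^nh^n}\Big)N'_\gamma(\mu).
$$
Note that $r\ell^n\mu^{-n}\to|\Omega'|$ as $\mu\to\infty$. Multiply by $h^n$ and let $h\to0$, then $\mu\to\infty$, and then $\eps\to0$. We obtain
$$
\limsup_{\lambda\to\infty}\frac{N_\gamma(\lambda)}{|\Omega|\lambda^n}\le\liminf_{\mu\to\infty}\frac{N'_\gamma(\mu)}{|\Omega'|\mu^n}.
$$
Since $\Omega$ and $\Omega'$ are arbitrary, the limit exists and does not depend on the set. It is positive and finite by Theorem \ref{T1}.
\hfill$\Box$

\section{Smith cycles}\label{S4}

All coefficients are in $\Z_2$. A chain or cochain is a finite sum $x=\sum_jx_j$ of components of different dimensions. On chains we use the operator
$$
\sd:=\partial+1+\tau,\qquad\sd^2=0 .
$$
A Smith cycle is thus a chain $z$ with $\sd z=0$ and with an odd number of points in $z_0$. Chains of this kind come from Smith theory, and were used by Yang \cite{Y} to define his index. On the cellular cochains of a finite symmetric cubical complex we use the transposed operator $\partial^*+1+\tau$, also denoted by $\sd$. The constant $0$-cochain $\mathbf 1$ satisfies $\sd\mathbf 1=0$.

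\begin{lemma}\label{ind}
Let $S\not\ni0$ be compact and symmetric, and let $k\ge1$.
\begin{itemize}
\item[$(i)$] If a Smith cycle $z$ satisfies $|z_j|\subset S$ for all $j<k$, then $g(S)\ge k$.
\item[$(ii)$] If $S$ is a finite symmetric cubical complex and $\mathbf 1=\sd y$ for a cochain $y$ on $S$ with $y_k=0$, then $g(S)\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the transfer exact sequences of the double cover $S\to S/\tau$. The connecting map in cohomology is multiplication by $\omega$, and the one in homology is its transpose.

$(i)$ The projections $\bar z_j$, $j<k$, are cycles in $S/\tau$, and the connecting map sends $[\bar z_j]$ to $[\bar z_{j-1}]$. So $\langle\omega^{k-1},\bar z_{k-1}\rangle=\langle1,\bar z_0\rangle=1$. Thus $\omega^{k-1}\neq0$ in singular cohomology. By naturality, the same holds in Alexander--Spanier cohomology.

$(ii)$ We have $(1+\tau)y_0=\mathbf 1$ and $(1+\tau)y_{j+1}=\partial^*y_j$. By induction, the invariant cocycle $(1+\tau)y_j$ represents $\omega^j$. Hence $\omega^k=0$.
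\end{proof}

In the next lemma, $\B$ is a finite-dimensional cube centered at the origin, subdivided by a uniform grid which has the origin as a vertex.

\begin{lemma}\label{dual}
\begin{itemize}
\item[$(i)$] If $z,\bar z$ are Smith cycles in a normed space, then $z+\bar z=\sd y$ for some chain $y$.
\item[$(ii)$] If $c,\bar c$ are cochains on $\B$ with $\sd c=\sd\bar c=0$ and $c([0])=\bar c([0])$, then $c+\bar c=\sd y$ for some cochain $y$.
\item[$(iii)$] Let $\mathcal S$ be a set of cells of $\B$ such that every cellular Smith cycle contains a cell of $\mathcal S$. Then there is a cochain $c$, supported in $\mathcal S$, with $\sd c=0$ and $c([0])=1$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The cone operator $\mathsf k$ with vertex $0$ commutes with $\tau$. Therefore
$$
\sd\mathsf kz=(\sd\mathsf k+\mathsf k\sd)z=(\partial\mathsf k+\mathsf k\partial)z=z+[0],
$$
and we can take $y=\mathsf k(z+\bar z)$.

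$(ii)$ Let $x:=c+\bar c$. Its lowest nonzero component $x_j$ is $\tau$-invariant and vanishes on $[0]$. Since $\tau$ acts freely on the other cells, $x_j=(1+\tau)y_j$ for some $y_j$. The cochain $x+\sd y_j$ has no components of dimension at most $j$, and we iterate.

$(iii)$ Every chain $[0]+\sd y$ is a Smith cycle. By hypothesis, therefore, $[0]$ is not in the space spanned by the image of $\sd$ and by the cells outside $\mathcal S$. Take for $c$ a linear functional which vanishes on this space and equals $1$ on $[0]$.
\end{proof}

For singular chains, or cellular cochains, on two spaces we define a twisted cross product
$$
x*x':=\sum_jx_j\times\tau^jx' .
$$
The antipodal map of the product space is $\tau\times\tau$, and we have
\begin{equation}\label{leib}
\sd(x*x')=(\sd x)*\tau x'+x*\sd x' .
\end{equation}
Indeed, for a chain $x$ of dimension $j$ both sides are equal to
$$
\partial x\times\tau^jx'+x\times\tau^j\partial x'+x\times\tau^jx'+\tau x\times\tau^{j+1}x'.
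$$
For cochains the computation is the same, with $\partial^*$ in place of $\partial$. Iterated products are bracketed from the right. By \eqref{leib}, a product of Smith cycles is a Smith cycle.

\begin{lemma}\label{exch}
For $k=1,\dots,r$ let $z^k,\bar z^k,y^k$ be chains, or cochains, with $\sd z^k=\sd\bar z^k=0$ and $\sd y^k=z^k+\bar z^k$. Then
$$
z^1*\dots*z^r+\bar z^1*\dots*\bar z^r=\sd W,
$$
where $W$ is a sum of cross products $w^1\times\dots\times w^r$ of the following form. Up to the action of $\tau$, one factor $w^k$ is a component of $y^k$, and every other factor $w^l$ is a component of $z^l$ or of $\bar z^l$.
\end{lemma}

\begin{proof}
For $r=1$ take $W=y^1$. For $r>1$, let $Z'$ and $\bar Z'$ be the products of the last $r-1$ factors, and suppose that $Z'+\bar Z'=\sd W'$ with $W'$ of the stated form. By \eqref{leib}, $W:=y^1*\tau Z'+\bar z^1*W'$ satisfies $\sd W=z^1*Z'+\bar z^1*\bar Z'$.
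\end{proof}

\noindent
We have no useful control on the $y^k$. The point of the lemma is that each term of $W$ contains only one of them, which is negligible among the $\sharp\cQ_h$ factors.

\section{The Weyl law}\label{S5}

Denote by $\Psi(\xi)$ the expression in parentheses in \eqref{const}. The constant path at the origin shows that $\mathcal C_\cH\ge0$. We prove the lower bound with chains and the upper bound with cochains.

Combining dimension and energy linearly in $\psi_z$, so as to get an additive quantity, is modeled on the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. The passage to multipliers for a large sum was suggested by Viterbo's symplectic homogenization \cite{V}. No result of these papers is used.

\begin{proposition}\label{low}
For every bounded weight, $\displaystyle\liminf_{\lambda\to\infty}\lambda^{-n}N_g(\lambda)\ge\mathcal C_\cH$.
\end{proposition}

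\begin{proof}
Let $0<\kappa<\mathcal C_\cH$, and let $\Gamma$ be an admissible path on which $\Psi>\kappa$.

\smallskip\noindent\underline{\it Step 1: finitely many cycles suffice.}
By Lindel\"of's theorem, $\Upsilon$ is the supremum of countably many of the continuous functions $\ell^{-n}\psi_z$. We include $\psi_{[0]}=0$ among them. By monotone convergence and the compactness of $\Gamma$, the inequality $\Psi>\kappa$ on $\Gamma$ persists when $\Upsilon$ is replaced by the maximum of finitely many of these functions.

If $z$ is a Smith cycle in $X_\ell$, the product of $k^n$ translates of $z$ gives a Smith cycle $z'$ in $X_{k\ell}$ with $\psi_{z'}\ge k^n\psi_z$. So we may take the same $\ell$ for all our cycles. We obtain a finite set $\mathcal Z$ of Smith cycles in $X_\ell$ such that, with $\psi:=\max_{z\in\mathcal Z}\psi_z$,
$$
\Phi(\xi):=s-t+\ell^{-n}\int_\Omega\psi(\xi,a(x))\,dx\qquad\text{satisfies}\qquad\min_\Gamma\Phi>\kappa .
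$$
For each pair of cycles in $\mathcal Z$, fix a chain $y$ as in Lemma \ref{dual}$(i)$. All these cycles and chains lie in one compact subset of $X_\ell$.

\smallskip\noindent\underline{\it Step 2: moving along $\Gamma$.}
Given $\eps'>0$, take points $\xi_\nu=(s_\nu,t_\nu)\in\Gamma$, $0\le\nu\le r$, with $t_0=0$, $s_r=0$ and $|\xi_{\nu+1}-\xi_\nu|\le\eps'$. For each $Q\in\cQ_h$ choose a cycle in $\mathcal Z$ which attains $\psi(\xi_\nu,a_Q)$, and let $Z^\nu$ be the product of these cycles. It is a Smith cycle in $X_\ell^{\cQ_h}$, and Lemma \ref{exch} gives $Z^\nu+Z^{\nu+1}=\sd W^\nu$.

Let $\bv$ belong to $|Z^\nu_j|$ or to $|W^\nu_j|$. We apply the definition of $\psi_z$ to each factor and add. Dimensions add under cross products, $E_b$ and $M_b$ are even, and the $\psi_z$ are Lipschitz in $\xi$, uniformly for $b\le\sup a$. Hence
$$
h^nj-s_\nu\sE_h(\bv)+t_\nu\sM_h(\bv)\ge h^n\sum_Q\psi(\xi_\nu,a_Q)-C\eps'-Ch^n .
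$$
The last term accounts for the exceptional factor in $W^\nu$, and $C$ is independent of $\eps'$ and $h$. Fix $\eps'$ small. By \eqref{riem}, for all small $h$,
\begin{equation}\label{lowkey}
h^nj\ge\kappa+s_\nu\big(\sE_h(\bv)-1\big)+t_\nu\big(1-\sM_h(\bv)\big).
\end{equation}

\smallskip\noindent\underline{\it Step 3: a Mayer--Vietoris argument.}
Put $U:=\{\sE_h<1\}$, $V:=\{\sM_h>1\}$ and $W:=\sum_\nu W^\nu$, so that $\sd W=Z^0+Z^r$. Let $k$ be the largest integer with $h^nk<\kappa$. By \eqref{lowkey},
$$
|Z^0_j|\subset U,\qquad|Z^r_j|\subset V,\qquad|W_j|\subset U\cup V\qquad\text{for }j\le k .
$$
Barycentric subdivision commutes with $\sd$ and does not enlarge supports. After subdividing all these chains sufficiently many times, we can write $W=W'+W''$ with $|W'_j|\subset U$ and $|W''_j|\subset V$ for $j\le k$. Consider the Smith cycle
$$
z:=Z^0+\sd W'=Z^r+\sd W'' .
$$
For $j<k$, the first expression shows that $|z_j|\subset U$, and the second that $|z_j|\subset V$. The compact symmetric set $S:=\bigcup_{j<k}(|z_j|\cup\tau|z_j|)$ thus lies in $U\cap V$, and $g(S)\ge k$ by Lemma \ref{ind}$(i)$.

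By \eqref{freeze}, on $J_hS$ we have $\|h\nabla u\|_\cH\le1+o(1)$ and $\|u\|_\cH\ge1-o(1)$. Hence $N_g((1+\eps)/h)\ge\kappa h^{-n}-1$ for every $\eps>0$ and all small $h$. Letting $\eps\to0$ and $\kappa\to\mathcal C_\cH$ completes the proof.
\end{proof}

\begin{proposition}\label{up}
If \eqref{Ha} and \eqref{Hb} hold, then $\displaystyle\limsup_{\lambda\to\infty}\lambda^{-n}N_g(\lambda)\le\mathcal C_\cH$.
\end{proposition}

\begin{proof}
Let $\kappa>\mathcal C_\cH$ and $\eps\in(0,1)$, and take $\eta,\ell,\B,S$ from Proposition \ref{red}. We enlarge $\B$ to a cube, with respect to some basis of its span, and subdivide it as in Lemma \ref{dual}. Let $\tilde S$ be the union of the closed cells of $\B^{\cQ_h}$ which meet $S$. Since $h^n\sharp\cQ_h\le|\Omega|$, we can choose the grid of $\B$, independently of $h$, so fine that
\begin{equation}\label{slack}
\sE_h\le1-\eta\quad\text{and}\quad\sM_h\ge1+\eta\qquad\text{on }\tilde S .
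\end{equation}

\smallskip\noindent\underline{\it Step 1: cochains on one factor.}
For a closed cell $\sigma$ of $\B$ put
$$
\varphi_{\xi,b}(\sigma):=\dim\sigma+\min_\sigma(tM_b-sE_b),\qquad\psi(\xi,b):=\max_z\min_{\sigma\in z}\varphi_{\xi,b}(\sigma),
$$
where $z$ runs over the finitely many cellular Smith cycles of $\B$. These functions are continuous in $(\xi,b)$ and Lipschitz in $\xi$, uniformly for $b\le\sup a$. Barycentric subdivision turns a cellular Smith cycle into a singular one with the same supports. So $\psi\le\ell^n\Upsilon$, and the continuous function
$$
\Phi(\xi):=s-t+\ell^{-n}\int_\Omega\psi(\xi,a(x))\,dx
$$
satisfies $\Phi\le\Psi$. By Lemma \ref{dual}$(iii)$ there is a cochain $c_{\xi,b}$ with
\begin{equation}\label{coc}
\sd c_{\xi,b}=0,\qquad c_{\xi,b}([0])=1,\qquad\varphi_{\xi,b}\le\psi(\xi,b)\ \text{ on the support of }c_{\xi,b}.
\end{equation}
For $\xi=0$ we may and do take $c_{0,b}=\mathbf 1$.

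\smallskip\noindent\underline{\it Step 2: a path from the origin.}
Let $\Lambda:=2\kappa/\eta$. We claim that $\Phi<\kappa$ along some path in the quadrant from the origin to the line $s+t=\Lambda$.

Fix $\kappa'\in(\mathcal C_\cH,\kappa)$ and regard $\Phi$ as a function on $[0,1]^2$ through the map $(\rho,\theta)\mapsto\Lambda\rho\,(1-\theta,\theta)$. Divide $[0,1]^2$ into equal closed squares on which $\Phi$ oscillates by less than $\kappa-\kappa'$. Color a square black if $\Phi>\kappa'$ on all of it, and white otherwise. Since $\Phi\le\Psi$ and $\kappa'>\mathcal C_\cH$, the black squares do not connect the sides $\theta=0$ and $\theta=1$. By the Hex theorem \cite{Ga}, the white squares then connect the sides $\rho=0$ and $\rho=1$. This proves the claim.

\smallskip\noindent\underline{\it Step 3: moving along the path.}
Take points $\xi_0=0,\xi_1,\dots,\xi_r$ on this path, with $s_r+t_r=\Lambda$ and $|\xi_{\nu+1}-\xi_\nu|\le\eps'$. Let $Z^\nu$ be the product of the cochains $c_{\xi_\nu,a_Q}$, $Q\in\cQ_h$. Then $Z^0=\mathbf 1$, and Lemmas \ref{dual}$(ii)$ and \ref{exch} give $Z^\nu+Z^{\nu+1}=\sd W^\nu$.

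Let $\sigma=\prod_Q\sigma_Q$ be a cell in the support of $Z^\nu$ or of $W^\nu$. By \eqref{coc}, and since $\varphi_{\xi,b}$ is $\tau$-invariant,
$$
h^n\sum_Q\varphi_{\xi_\nu,a_Q}(\sigma_Q)\le h^n\sum_Q\psi(\xi_\nu,a_Q)+C\eps'+Ch^n,
$$
with $C$ independent of $\eps'$ and $h$. If $\eps'$ and then $h$ are small, the right-hand side is at most $\kappa-s_\nu+t_\nu$, by \eqref{riem}. If $\sigma\subset\tilde S$, the left-hand side is at least $h^n\dim\sigma-s_\nu(1-\eta)+t_\nu(1+\eta)$, by \eqref{slack}. For such cells we conclude that
$$
h^n\dim\sigma\le\kappa-\eta(s_\nu+t_\nu).
$$
For $\nu=r$ this bound is negative, so $Z^r$ vanishes on $\tilde S$. Therefore $\mathbf 1=\sd\sum_\nu W^\nu$ on $\tilde S$. Moreover, the restriction of $\sum_\nu W^\nu$ to $\tilde S$ has no component of dimension greater than $\kappa h^{-n}$. Lemma \ref{ind}$(ii)$ now gives
$$
N_g\Big(\frac{1-\eps}h\Big)-\eps h^{-n}\le g(S)\le g(\tilde S)\le\kappa h^{-n}+1 .
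$$
Multiply by $h^n$ and let $h\to0$. Then let $\eps\to0$ and $\kappa\to\mathcal C_\cH$.
\end{proof}

\noindent
$\bullet$ {\it Proof of Theorem \ref{T2}.}
Propositions \ref{low} and \ref{up} show that $\lambda^{-n}N_g(\lambda)\to\mathcal C_\cH$. By Theorem \ref{T1}, $c_n|\Omega|\le\mathcal C_\cH\le C_n|\Omega|$.
\hfill$\Box$

\section{Optimality of the range}\label{S6}

Let $(R_k)_{k\ge1}$ be open cubes of sides $r_k$, such that the closures of the concentric cubes $3R_k$ are pairwise disjoint and lie in a compact subset of $\Omega$. Then $r_k\to0$, and we may shrink the cubes at will. Take $\phi_k\in C_0^\infty(2R_k)$ with $\phi_k=1$ on $R_k$ and $|\nabla\phi_k|\le C/r_k$.

\medskip\noindent
$\bullet$ {\it Proof of Theorem \ref{T3}$(i)$.}
Put $a(x):=\operatorname{dist}(x,\partial R_k)^\alpha$ for $x\in R_k$, and $a:=0$ elsewhere. This weight satisfies \eqref{Ha}, and it is of class $C^{0,\alpha}$ if $0<\alpha\le1$. Since $a|\nabla\phi_k|=0$, \eqref{norms} gives
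$$
\frac{\|\nabla\phi_k\|_\cH}{\|\phi_k\|_\cH}\le C\,\frac{r_k^{n/p-1}}{r_k^{(n+\alpha)/q}}=Cr_k^{-\beta/q}\to0 .
$$
Choose $m$ of the $\phi_k$ with quotient at most $\eps$. Their supports are disjoint, so $\|\nabla u\|_\cH\le m\eps\|u\|_\cH$ on their span. Hence $\lambda^m_\cH=0$.
\hfill$\Box$

\medskip\noindent
$\bullet$ {\it Proof of Theorem \ref{T3}$(ii)$.}
The order $m^{1/n}$ follows from Proposition \ref{rough} and from the lower bound of Theorem \ref{T1}, which holds for every bounded weight.

For the example, note that $1/p-1/q=1/n$, and so $n\ge2$. Take a nondecreasing sequence $\mu_k\ge1$ with
$$
\liminf_{k\to\infty}k^{-1/n}\mu_k=0,\qquad\limsup_{k\to\infty}k^{-1/n}\mu_k=\infty,
$$
and arrange that $r_k\le1/\mu_k$. Let $w:=(\mu_kr_k)^q$ on $2R_k\setminus R_k$ and $w:=1$ in the rest of $\Omega$. We take $a:=Aw$, where $A$ is a large constant. All constants below are independent of $A$.

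\smallskip\noindent\underline{\it Step 1: the upper limit is large.}
For $c\in\R^m$ let $u:=\sum_{k\le m}c_kr_k^{-n/q}\phi_k$. By \eqref{norms},
$$
\|u\|_\cH\ge A^{1/q}|c|_q,\qquad\|\nabla u\|_\cH\le C|c|_p+CA^{1/q}\mu_m|c|_q .
$$
Since $|c|_p\le m^{1/n}|c|_q$, we get $\lambda^m_\cH\le C(A^{-1/q}m^{1/n}+\mu_m)$. Hence
\begin{equation}\label{big}
\limsup_{\lambda\to\infty}\lambda^{-n}N_i(\lambda)\ge A^{n/q}/C .
\end{equation}

\smallskip\noindent\underline{\it Step 2: the lower limit is bounded.}
Let $m_k$ be the mean of $u$ over the connected shell $3R_k\setminus2R_k$. Take $\chi_k\in C_0^\infty(3R_k)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $2R_k$ and $|\nabla\chi_k|\le C/r_k$, and put
$$
\tilde u:=u-\sum_k\chi_k(u-m_k).
$$
This function is constant on each $2R_k$. The Poincar\'e inequality on the shells gives
$$
\int_\Omega|\nabla\tilde u|^q\,dx\le C\int_\Omega w|\nabla u|^q\,dx
$$
for $u\in C_0^\infty(\Omega)$. By density, $u\mapsto\tilde u$ is a bounded linear map from $W_0^{1,\cH}(\Omega)$ to $W_0^{1,q}(\Omega)$ which satisfies the same estimate.

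Given $\Lambda\ge1$, we impose two sets of linear conditions on $u$. First, $u$ and $\tilde u$ must have mean zero on every cube of the grid $\Lambda^{-1}\Z^n$. Second, for each $k$ with $\mu_k\le\Lambda$ we divide $3R_k$ into $(6\lceil r_k\Lambda\rceil)^n$ equal cubes, and $u$ must have mean zero on each of them. These cubes have side at most $1/\Lambda$, and $w$ is a.e.\ constant on each one. In total there are at most $C(\Lambda^n+\sharp\{k:\mu_k\le\Lambda\})$ nontrivial conditions.

Under these conditions we have, for every $k$,
$$
\int_{3R_k}w|u-m_k|^q\,dx\le C\Lambda^{-q}\int_{3R_k}w|\nabla u|^q\,dx .
$$
Indeed, if $\mu_k\le\Lambda$, then $m_k=0$ and we apply the Poincar\'e inequality on each small cube. If $\mu_k>\Lambda$, we apply it on $3R_k$, where $(\Lambda r_k)^q\le w\le1$. The first set of conditions also gives $\|\tilde u\|_q\le C\Lambda^{-1}\|\nabla\tilde u\|_q$ and $\|u\|_p\le C\Lambda^{-1}\|\nabla u\|_p$. Altogether,
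$$
\Lambda\|u\|_p\le C\|\nabla u\|_p,\qquad\Lambda\|a^{1/q}u\|_q\le C\|a^{1/q}\nabla u\|_q .
$$
By \eqref{norms}, $\Lambda\|u\|_\cH\le C_1\|\nabla u\|_\cH$. Our linear functionals therefore have no common zero on the set $\{\|\nabla u\|_\cH<(\Lambda/C_1)\|u\|_\cH\}$, and
$$
N_i(\Lambda/C_1)\le N_\gamma(\Lambda/C_1)\le C\big(\Lambda^n+\sharp\{k:\mu_k\le\Lambda\}\big).
$$
Take $\Lambda=\mu_m/2$ along a subsequence with $m^{-1/n}\mu_m\to\infty$. Then $\sharp\{k:\mu_k\le\Lambda\}<m=o(\Lambda^n)$, so $\liminf_{\lambda\to\infty}\lambda^{-n}N_i(\lambda)\le C$. For large $A$ this is less than the right-hand side of \eqref{big}, and the limit does not exist.
\hfill$\Box$

\end{document}
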